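\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark*}{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}

\begin{document}
\title[Computable embeddings and divisibility]{Computable embeddings and
divisibility: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Bazhenov, Ganchev, and Vatev proved that
  $\{\omega\cdot k,\omega^\star\cdot k\}\leq_c\{\omega\cdot t,\omega^\star\cdot t\}$
  holds precisely when $t$ is a multiple of $k$. We give a short,
  self-contained proof of this theorem. By rearranging finite pieces of a
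  single input order, we force any such embedding to produce an output of
  type at least $\omega\cdot(k\lceil t/k\rceil)$.
\end{abstract}

\maketitle

\section{Introduction}

Classes of countable structures can be compared by asking whether the members
of one class can be uniformly transformed into members of another, in a way
that preserves isomorphism and non-isomorphism. Borel transformations of this
kind were considered by Friedman and Stanley~\cite{FS89}. When the
transformation is given by an enumeration operator, one obtains the
\emph{computable embeddings} of Calvert, Cummins, Knight, and
Miller~\cite{CCKM04}; see also~\cite{KMV07}.

The resulting preorder $\leq_c$ is already rich on classes with only two
isomorphism types. The main theorem of Bazhenov, Ganchev, and
Vatev~\cite{BGV21} finds the divisibility relation inside it.

\begin{theorem}[{\cite[Theorem 5.2]{BGV21}}]\label{th:main}
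  Let $k,t\geq 1$. Then
  $\{\omega\cdot k,\omega^\star\cdot k\}\leq_c\{\omega\cdot t,\omega^\star\cdot t\}$
  if and only if $k$ divides $t$.
\end{theorem}

The difficulty lies in the necessity of divisibility. The proof
in~\cite{BGV21} works upwards from copies of $\omega$. It first finds an
infinite set on which all copies of $\omega$ have images of one type
$\omega\cdot m$. It then determines how $k$ such images lie inside the image
of a sum, and rules out each of four possible positions for an additional copy
of $\omega$.

We work in the other direction. We cut finite pieces out of one copy of
$\omega\cdot k$, each of which produces an element in every block of the
output. When the pieces are placed one after another, elements that came from
blocks $k$ apart remain separated, and each block is spread over $k$ copies of
$\omega$. This gives $k\lceil t/k\rceil\leq t$. We never need to determine the
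image of a copy of $\omega$, and there is no case analysis.

The paper is arranged as follows. Section~\ref{sect:prelim} fixes the notation
and describes what is taken from earlier work. In Section~\ref{sect:pieces} we
choose the finite pieces. Section~\ref{sect:2-3} illustrates the argument for
$k=2$ and $t=3$; it is not used later. Section~\ref{sect:general} proves
Theorem~\ref{th:main}.

\section{Preliminaries}\label{sect:prelim}

All domains are subsets of $\mathbb{N}$. A structure is identified with its
atomic diagram, the set of basic (atomic or negated atomic) sentences about
its elements that it satisfies. The notation $\{\A,\B\}$ stands for the class
of all copies of $\A$ and of $\B$. An \emph{enumeration operator} $\Gamma$ is
a c.e.\ set of pairs $(F,\varphi)$, with $F$ a finite set of basic sentences
and $\varphi$ a basic sentence. It sends $\A$ to
$\Gamma(\A)=\{\varphi \mid (F,\varphi)\in\Gamma\text{ for some }F\subseteq\A\}$.

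\begin{definition}[\cite{CCKM04,KMV07}]
  We write $\Gamma\colon\K_0\leq_c\K_1$, and call the enumeration operator
  $\Gamma$ a \emph{computable embedding}, if $\Gamma$ maps $\K_0$ into $\K_1$
  and $\A\cong\B\iff\Gamma(\A)\cong\Gamma(\B)$ for all $\A,\B\in\K_0$.
\end{definition}

Put $\K=\{\omega\cdot k,\omega^\star\cdot k\}$ and suppose that
$\Gamma\colon\K\leq_c\{\omega\cdot t,\omega^\star\cdot t\}$. Reversing the
output order if necessary, we may assume that $\Gamma$ sends copies of
$\omega\cdot k$ to copies of $\omega\cdot t$, and copies of
$\omega^\star\cdot k$ to copies of $\omega^\star\cdot t$.

The letters $\alpha,\beta,\gamma$ denote finite linear orders, and $\subseteq$
is the suborder relation. Sums of orders with disjoint domains are taken on
the union of the domains. Every finite order extends to a member of $\K$. We
write $\alpha\Vdash\varphi$ (``$\alpha$ forces $\varphi$'') if the sentence
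$\varphi$ holds in $\Gamma(\M)$ for every $\M\in\K$ extending $\alpha$.
Likewise, $x\in\Gamma(\alpha)$ means that $x$ is an element of every such
$\Gamma(\M)$. Both relations persist when $\alpha$ is enlarged.

Two properties are immediate from the definition of an enumeration operator.
For $\M,\M'\in\K$:
\begin{itemize}
  \item (\emph{Monotonicity}) If $\M\subseteq\M'$, then
    $\Gamma(\M)\subseteq\Gamma(\M')$.
  \item (\emph{Compactness}) Any finitely many basic sentences true in
    $\Gamma(\M)$ are forced by some finite $\alpha\subseteq\M$.
\end{itemize}

\subsection{Further background}

The closest work is~\cite{BGV21} and its continuation by Bazhenov and
Vatev~\cite{BV20}; our references to them use the numbering of the arXiv
versions. The use of forcing comes from~\cite{BGV21}.
Proposition~\ref{prop:local} below, with its amalgamation proof, is a version
of \cite[Proposition~5.1]{BGV21}; see also \cite[Section~4]{BV20}. Rearranging
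finite suborders, and comparing an $\omega$-sum of them with an
$\omega^\star$-sum, are ideas from \cite[Propositions~5.5--5.7]{BGV21}. We
prove everything that we use.

The new step is Proposition~\ref{prop:shift}, which replaces the analysis in
\cite[Sections~6 and~7]{BGV21} by a single count. It rests on the fact that a
$k$-tuple can be moved entirely past itself in $k$ steps, with consecutive
positions interlacing. This fact is familiar from Kalton's interlaced graphs
in Banach space theory~\cite{Kal07}.

\section{A sequence of finite orders}\label{sect:pieces}

We keep $\K$ and $\Gamma$ as above. First we show that a finite order which
produces two elements also determines how they compare.

\begin{proposition}\label{prop:local}
  Let $x,y\in\Gamma(\alpha)$. If $\Gamma(\M)\models x<y$ for some $\M\in\K$
  extending $\alpha$, then $\alpha\Vdash x<y$.
\end{proposition}
\begin{proof}
  Otherwise, compactness gives $\beta,\beta'\supseteq\alpha$ with
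  $\beta\Vdash x<y$ and $\beta'\Vdash y<x$. Extend $\alpha$ to some $\N\in\K$
  using no further elements of $\beta$ or $\beta'$. Since $\Gamma(\N)$
  compares $x$ and $y$, some $\gamma$ with $\alpha\subseteq\gamma\subseteq\N$
  forces $x<y$ or forces $y<x$. By symmetry, suppose that $\gamma\Vdash y<x$.
  The orders $\beta$ and $\gamma$ meet only in $\alpha$, so they have a common
  extension: in each gap of $\alpha$, put the new elements of $\beta$ before
  those of $\gamma$. This extension forces both $x<y$ and $y<x$, which is
  impossible.
\end{proof}

Fix a copy $\A=\A_1+\cdots+\A_k$ of $\omega\cdot k$ with coinfinite domain,
and write $\Gamma(\A)=\B_1+\cdots+\B_t$, where all the blocks $\A_i$ and
$\B_j$ have type $\omega$.

\begin{proposition}\label{prop:pieces}
  There are finite orders $\alpha_n=\alpha_n^1+\cdots+\alpha_n^k\subseteq\A$
  and elements $z_n^1,\dots,z_n^t\in\Gamma(\alpha_n)$, for $n\in\omega$, such
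  that for all $1\leq i\leq k$ and $1\leq j\leq t$:
  \begin{itemize}
    \item[(i)] $\alpha_0^i<\alpha_1^i<\alpha_2^i<\cdots$ are non-empty
      suborders of $\A_i$;
    \item[(ii)] $z_0^j,z_1^j,z_2^j,\dots$ are distinct elements of $\B_j$;
    \item[(iii)] $\alpha_a+\alpha_b\Vdash z_a^j<z_b^j$ whenever $a\neq b$.
  \end{itemize}
\end{proposition}
\begin{proof}
  We arrange (i) and (ii) by recursion on $n$. Remove from each $\A_i$ a
  finite initial segment containing the parts $\alpha_a^i$ with $a<n$. What
  remains is a copy $\A'$ of $\omega\cdot k$, so $\Gamma(\A')$ is a suborder
  of $\Gamma(\A)$ of type $\omega\cdot t$. It must contain infinitely many
  elements of each $\B_j$, as otherwise its type would be smaller. For each
  $j$, take a previously unused $z_n^j$ in $\Gamma(\A')\cap\B_j$. By
  compactness, these $t$ elements lie in $\Gamma(\alpha_n)$ for some finite
  $\alpha_n\subseteq\A'$, which we enlarge to meet every $\A_i$.

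  For (iii), use numbers outside $\A$ to extend
  $\alpha_0+\alpha_1+\alpha_2+\cdots$ to a copy $\mathcal{P}$ of
  $\omega\cdot k$, and $\cdots+\alpha_2+\alpha_1+\alpha_0$ to a copy
  $\mathcal{Q}$ of $\omega^\star\cdot k$. Every infinite sequence of distinct
  elements of a well-order has an increasing subsequence. Both
  $\Gamma(\mathcal{P})$ and the reverse of $\Gamma(\mathcal{Q})$ are
  well-orders. So, after passing to a subsequence of the indices $2t$ times
  and renumbering, each sequence $(z_n^j)_{n\in\omega}$ increases in
  $\Gamma(\mathcal{P})$ and decreases in $\Gamma(\mathcal{Q})$. This preserves
  (i) and (ii). Now (iii) follows from Proposition~\ref{prop:local}, applied
  with $\M=\mathcal{P}$ when $a<b$ and with $\M=\mathcal{Q}$ when $a>b$.
\end{proof}

These $\alpha_n$ and $z_n^j$ are fixed from now on.

\section{The case $k=2$ and $t=3$}\label{sect:2-3}

The idea can be seen in one order with six parts. For $a<c<b$, let
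\[
  \beta=\alpha_a^1+\alpha_c^1+\alpha_a^2+\alpha_b^1+\alpha_c^2+\alpha_b^2 .
\]
Here $\alpha_a$ and $\alpha_c$ interlace exactly as they do in $\A$, and so do
$\alpha_c$ and $\alpha_b$. By Proposition~\ref{prop:local},
$\beta\Vdash z_b^1<z_c^2<z_a^3$. But in $\beta$ the whole of $\alpha_a$
precedes $\alpha_b$, so the same proposition gives
$\alpha_a+\alpha_b\Vdash z_b^1<z_a^3$.

Now apply $\Gamma$ to $\sum_{n\in\omega}\alpha_{2n}+\sum_{n\in\omega}\alpha_{2n+1}$.
By Proposition~\ref{prop:pieces}(iii), the elements $z_n^1$ form a copy of
$\omega\cdot2$, and so do the elements $z_n^3$. By the previous paragraph,
each $z_a^3$ lies above $z_b^1$ for all large odd $b$, and hence above the
whole first copy. Thus $\omega\cdot 4$ embeds in $\omega\cdot 3$, which is
absurd.

\section{The general case}\label{sect:general}

For arbitrary $k$ we use $k$ interlacing steps instead of two.

\begin{proposition}\label{prop:shift}
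  If $b\geq a+k$ and $1\leq j\leq t-k$, then
  $\alpha_a+\alpha_b\Vdash z_b^{j}<z_a^{j+k}$.
\end{proposition}
\begin{proof}
  Choose indices $a=n_0<n_1<\cdots<n_k=b$. Let $\beta$ be the sum of the parts
  $\alpha_{n_\ell}^i$, for $0\leq\ell\leq k$ and $1\leq i\leq k$, listed in
  the lexicographic order of the pairs $(\ell+i,\,i)$. Take any $\M\in\K$
  extending $\beta$.

  Let $\ell<k$. Since $(\ell+i,i)<(\ell+i+1,i)<(\ell+i+1,i+1)$, the order
  $\beta$ contains
  \[
    \alpha_{n_\ell}^1+\alpha_{n_{\ell+1}}^1+
    \alpha_{n_\ell}^2+\alpha_{n_{\ell+1}}^2+\cdots+
    \alpha_{n_\ell}^k+\alpha_{n_{\ell+1}}^k .
  \]
  By Proposition~\ref{prop:pieces}(i), this is also a suborder of $\A$. For
  $1\leq s<t$ we have $\Gamma(\A)\models z_{n_{\ell+1}}^{s}<z_{n_\ell}^{s+1}$,
  because $\B_s$ precedes $\B_{s+1}$. By Proposition~\ref{prop:local}, the
  displayed order forces this inequality. Therefore
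  \[
    \Gamma(\M)\models
    z_{n_k}^{j}<z_{n_{k-1}}^{j+1}<\cdots<z_{n_0}^{j+k},
  \]
  and in particular $\Gamma(\M)\models z_b^j<z_a^{j+k}$.

  Finally, the parts of $\alpha_a$ have $\ell+i\leq k$, and the parts of
  $\alpha_b$ have $\ell+i>k$. Hence $\alpha_a+\alpha_b\subseteq\M$, and
  Proposition~\ref{prop:local} gives the conclusion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  If $t=km$, send an input order $\M$ to $\{0,\dots,m-1\}\times\M$, ordered
  lexicographically. An enumeration operator does this, and it takes
  $\omega\cdot k$ to $\omega\cdot t$ and $\omega^\star\cdot k$ to
  $\omega^\star\cdot t$.

  Conversely, let $\Gamma$ be a computable embedding, and take $\alpha_n$ and
  $z_n^j$ from Proposition~\ref{prop:pieces}. Form the following copy of
  $\omega\cdot k$:
  \[
    \N=\sum_{n\in\omega}\alpha_{kn}+\sum_{n\in\omega}\alpha_{kn+1}+\cdots+
       \sum_{n\in\omega}\alpha_{kn+k-1}.
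  \]
  Let $Z_j=\{z_n^j\mid n\in\omega\}$. By Proposition~\ref{prop:pieces}(iii),
  the elements $z_n^j$ are ordered in $\Gamma(\N)$ as the summands $\alpha_n$
  are ordered in $\N$. So each $Z_j$ has type $\omega\cdot k$ in $\Gamma(\N)$.

  Moreover, $Z_j$ lies entirely below $Z_{j+k}$ whenever $j+k\leq t$. Indeed,
  given any $a$ and $c$, choose $b\geq\max(a,c)+k$ with $b\equiv k-1\pmod k$.
  Then $\alpha_b$ comes after both $\alpha_a$ and $\alpha_c$ in $\N$.
  Propositions~\ref{prop:pieces}(iii) and~\ref{prop:shift} now give
  \[
    \Gamma(\N)\models z_c^j<z_b^j<z_a^{j+k}.
  \]

  Put $m=\lceil t/k\rceil$, so that $1+(m-1)k\leq t$. Then $\Gamma(\N)$
  contains the order
  \[
    Z_1+Z_{1+k}+\cdots+Z_{1+(m-1)k}
  \]
  of type $\omega\cdot(km)$. Since $\Gamma(\N)\cong\omega\cdot t$, we obtain
  $km\leq t$. By the choice of $m$ we also have $t\leq km$, and so $t=km$.
\end{proof}

\begin{remark*}
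  The proof that $k$ divides $t$ does not use that $\Gamma$ is c.e.; the
  topological character of the theorem was already noted in~\cite{BV20}. Also,
  the only fact used about the images of $\omega^\star\cdot k$ is that they
  are linear orders without infinite ascending chains.
\end{remark*}

\end{document}
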